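\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dimH}{dim_H}

\title[Affine random covering sets]{A Borel--Cantelli proof of the dimension formula for affine random covering sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J\"arvenp\"a\"a, J\"arvenp\"a\"a, Koivusalo, Li and Suomala computed the almost sure Hausdorff dimension of the limsup set $E$ of randomly translated linear images of a set in the torus. We give a short, self-contained proof. If the singular value series diverges at $s$, then the Borel--Cantelli lemma and Baire's theorem show that $E+K$ has full Lebesgue measure, for an explicit deterministic compact set $K$ of box dimension $d-s$. Hence $\dimH E\ge s$. No energy estimate, mass transference principle or measure on $E$ is needed.
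\end{abstract}

\maketitle

\section{Introduction}

Let $\Pi\colon\R^d\to\T^d=\R^d/\mathbb Z^d$ be the natural projection. We write $|A|$ for Lebesgue measure on a torus and $\cH^s$ for Hausdorff measure. Let $L\colon\R^d\to\R^d$ be a contractive linear injection, with singular values $1>\alpha_1\ge\dots\ge\alpha_d>0$. Write $s\in(0,d]$ as
\[
s=m-1+\theta,\qquad m\in\{1,\dots,d\},\quad 0<\theta\le1,
\]
and define the singular value function $\Phi^s(L)=\alpha_1\cdots\alpha_{m-1}\alpha_m^{\theta}$.

Let $R\subset[0,1]^d$ have non-empty interior, and let $(L_n)$ be a sequence of contractive linear injections. Let $(\xi_n)$ be independent and uniformly distributed on $\T^d$. The \emph{random covering set} is
\[
E=\limsup_{n\to\infty}\bigl(\xi_n+\Pi(L_nR)\bigr).
\]

\begin{theorem}\label{main}
Let $0<s\le d$.
\begin{enumerate}
\item[(a)] If $\sum_n\Phi^s(L_n)<\infty$, then $\cH^s(E)=0$.
\item[(b)] If $\sum_n\Phi^s(L_n)=\infty$, then $\cH^s(E)>0$ almost surely.
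\end{enumerate}
Consequently, with the convention $\inf\emptyset=d$, almost surely
\[
\dimH E=s_0:=\inf\Bigl\{0<s\le d:\sum_n\Phi^s(L_n)<\infty\Bigr\}.
\]
\end{theorem}

The dimension formula is the main theorem of J\"arvenp\"a\"a, J\"arvenp\"a\"a, Koivusalo, Li and Suomala \cite[Theorem 2.1]{JJKLS}. They also assume that each sequence $\alpha_i(L_n)$ decreases to $0$. The case $d=1$ is due to Fan and Wu \cite{FW} and Durand \cite{Du}. The upper bound is a routine covering argument, and the difficulty lies in the lower bound.

\subsection*{Previous proofs}
The proof in \cite{JJKLS} constructs a random Cantor subset of $E$, estimates the expected energy of a measure on it, and applies a zero--one law. Two shorter proofs were found later. Both remove the monotonicity assumption.

\begin{itemize}
\item Persson \cite{Pe} constructs random measures that have bounded energy and converge weakly to Lebesgue measure. He passes to the limsup set by quoting a Frostman-type lemma of Persson and Reeve \cite{PR}, which rests on Falconer's theory of sets with large intersection \cite{Fa94}.

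\item Ekstr\"om, J\"arvenp\"a\"a, J\"arvenp\"a\"a and Suomala \cite[Section 7]{EJJS} use induction on $d$, by projecting and slicing. They quote three results: the case $d=1$ (which follows from the mass transference principle \cite{BV}), a slicing theorem for Hausdorff dimension, and the existence of compact subsets of positive finite Hausdorff measure.
\end{itemize}

More general theorems are also known. Feng, J\"arvenp\"a\"a, J\"arvenp\"a\"a and Suomala \cite{FJJS} treat measurable generating sets by refined energy methods. Eriksson-Bique \cite{EB} treats open generating sets with diameters tending to $0$, and obtains Hausdorff measure statements, including (b) in that case. His proof goes through a content bound for limsup sets and a generalised mass transference principle.

\subsection*{What is new}
The contribution of this note is the proof of (b). We choose a deterministic compact set $K\subset\T^d$ such that
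\[
|A+K|\lesssim(\diam A)^s\ \text{ for all closed }A,
\qquad
\sum_n|U_n+K|=\infty,
\]
where $U_n$ is an open ellipsoid inside $\Pi(L_nR)$. By Borel--Cantelli, the limsup of the sets $\xi_n+U_n+K$ has full measure. The same holds with any relatively open piece of $K$ in place of $K$. Baire's theorem then lets us take $K$ outside the limsup, so $E+K$ has full measure. The first inequality now gives $\cH^s(E)>0$.

Apart from linear algebra, the only results we quote are \emph{the second Borel--Cantelli lemma, Fubini's theorem and Baire's theorem}. None of the tools quoted in the two short proofs above is used or reproved. There is no energy or variance computation and no induction on dimension, and the case $d=1$ is not assumed. Integer and non-integer $s$ are treated alike. The argument does use the affine shape of the generating sets, so it does not recover the results on general sets in \cite{Pe,FJJS,EB}.

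Several ingredients have precedents. Bounding dimension from below by hitting an auxiliary set, usually an independent fractal percolation, is the well-known codimension method. Baire's theorem is used to show that random limsup sets hit a given set by Khoshnevisan, Peres and Xiao \cite{KPX}. For hitting probabilities of covering sets see \cite{LS,JJKLSX}. Our last step is the usual proof of $\dimH(E+K)\le\dimH E+\overline{\dim}_{\rm B}K$. A pigeonhole choice of coordinate directions appears in \cite[Section 7]{EJJS}. What appears to be new is the use of one deterministic set $K$, adapted to the ellipsoids and covered by finitely many translates of each of its open pieces. This reduces the lower bound to computing a volume.

\section{Test sets}

Fix $s=m-1+\theta$ as above. Call a non-empty compact subset $K$ of a torus \emph{homogeneous} if, for every non-empty relatively open $V\subset K$, finitely many translates of $V$ cover $K$. Points and tori are homogeneous, by compactness. So are finite products of homogeneous sets, since every non-empty open subset of a product contains a product of non-empty open sets.

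\begin{lemma}\label{cantor}
There is a homogeneous set $C\subset\T^1$ such that, for every arc $I$ of length $r\in(0,1]$,
\[
\tfrac14r^\theta\le|I+C|\le3r^\theta .
\]
\end{lemma}

\begin{proof}
Since $0\le1-\theta<1$, there is a set $J$ of positive integers with $\#(J\cap[1,k])=\lfloor(1-\theta)k\rfloor$ for all $k$. Let $C$ be the compact set
\[
C=\Bigl\{\sum_{j\in J}\varepsilon_j2^{-j}\bmod 1:\ \varepsilon_j\in\{0,1\}\Bigr\}.
\]
(If $\theta=1$, then $C=\{0\}$.) Splitting the sum into $j\le k$ and $j>k$ gives $C=F_k+C_k$. Here $F_k$ consists of $N_k=2^{\lfloor(1-\theta)k\rfloor}$ distinct multiples of $2^{-k}$, and $0\in C_k\subset[0,2^{-k}]$. Every non-empty relatively open subset of $C$ contains one of the pieces $a+C_k$, $a\in F_k$, when $k$ is large. Thus $C$ is homogeneous.

Choose $k\ge0$ with $2^{-k}\le r<2^{1-k}$. Then $I+C$ contains $N_k$ disjoint open arcs of length $2^{-k}$, and it is covered by $N_k$ arcs of length at most $3\cdot2^{-k}$. The claim follows, because
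\[
\tfrac14r^\theta\le\tfrac12\,2^{-\theta k}\le N_k2^{-k}\le2^{-\theta k}\le r^\theta.\qedhere
\]
\end{proof}

A \emph{test set} is one of the finitely many sets obtained from
\[
\{0\}^{m-1}\times C\times\T^{d-m}
\]
by permuting the coordinates. (Throughout, $\T^0$ and $\R^0$ are single points of measure $1$.) Every test set $K$ is homogeneous. If $Q$ is a product of $d$ arcs of length $r\le1$, then $|Q+K|\le r^{m-1}\cdot3r^\theta=3r^s$. Any set of diameter less than $r/2$ lies in such a $Q$. Hence
\begin{equation}\label{small}
|A+K|\le3\,(2\diam A)^s\qquad\text{for every closed }A\subset\T^d,
\end{equation}
the case $\diam A\ge\frac12$ being trivial.

In the other direction, adding a suitable test set to an ellipsoid produces a large volume. The proof is Gaussian elimination with pivoting.

\begin{lemma}\label{ellipsoid}
Let $B\subset\R^d$ be the open ball with centre $0$ and radius $\rho\in(0,\frac12]$, and put $c=\rho\,d^{-3/2}$. For every contractive linear injection $L$ there is a test set $K$ with
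\[
|\Pi(LB)+K|\ge\tfrac14c^s\,\Phi^s(L).
\]
\end{lemma}

\begin{proof}
Let $W_k$ be the span of the $k$ longest principal axes of the ellipsoid $LB$, so that $\|L^{-1}v\|\le\|v\|/\alpha_k$ for $v\in W_k$. For $k=1,\dots,m$ in turn, choose a vector $v_k$ and an index $i_k$ as follows. Since $\dim W_k=k$, some non-zero $v_k\in W_k$ vanishes in the coordinates $i_1,\dots,i_{k-1}$. Let $i_k$ be the index of a coordinate of $v_k$ of largest modulus, and scale $v_k$ so that this coordinate is $1$. Then $\|v_k\|\le\sqrt d$, and the indices $i_k$ are distinct. Relabel the coordinates so that $i_k=k$. Thus
\[
v_k=(\underbrace{0,\dots,0}_{k-1},1,*,\dots,*).
\]
In these coordinates, take $K=\{0\}^{m-1}\times C\times\T^{d-m}$. The set
\[
P=\{t_1v_1+\dots+t_mv_m:\ 0<t_k<c\alpha_k\}
\]
lies in $LB$, because $\|L^{-1}p\|<mc\sqrt d\le\rho$ for every $p\in P$.

Let $P'$ be the projection of $P$ onto the first $m-1$ coordinates. By the triangular form of the $v_k$, it is a parallelepiped of volume $c^{m-1}\alpha_1\cdots\alpha_{m-1}$. Its diameter is at most $2\rho\alpha_1<1$, so it embeds in $\T^{m-1}$. Varying $t_m$ leaves the first $m-1$ coordinates fixed and moves the $m$th through an interval of length $c\alpha_m$. So the fibre of the open set $\Pi(LB)+K$ over each $u\in P'$ contains $(I_u+C)\times\T^{d-m}$, for some arc $I_u$ of length $c\alpha_m$. By Fubini's theorem and Lemma~\ref{cantor},
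\[
|\Pi(LB)+K|\ge c^{m-1}\alpha_1\cdots\alpha_{m-1}\cdot\tfrac14(c\alpha_m)^\theta=\tfrac14c^s\,\Phi^s(L).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection*{Proof of (b)}
Choose an open ball $z+B\subset R$, with $B$ as in Lemma~\ref{ellipsoid}. The sets $U_n=\Pi(L_n(z+B))$ and $G_n=\xi_n+U_n$ are open, and $\limsup_nG_n\subset E$. There are only finitely many test sets, and $\sum_n\Phi^s(L_n)=\infty$. So Lemma~\ref{ellipsoid} gives a single test set $K$ with
\[
\sum_n|U_n+K|=\infty .
\]
Fix a countable base $\mathcal V$ for the topology of $K$, consisting of non-empty sets.

\smallskip
\emph{Step 1: Borel--Cantelli.}
Let $V\in\mathcal V$. Finitely many translates of $V$, say $M$, cover $K$. Then $|U_n+K|\le M|U_n+V|$ for all $n$, so $\sum_n|U_n+V|=\infty$. For fixed $x\in\T^d$, the events $\{x\in G_n+V\}$ are independent and have probabilities $|U_n+V|$. Hence almost surely infinitely many of them occur.

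Since $U_n+V$ is open, the condition $x-\xi_n\in U_n+V$ is jointly measurable in $x$ and the outcome. By Fubini's theorem and the countability of $\mathcal V$, almost surely the set
\[
X=\bigcap_{V\in\mathcal V}\limsup_{n\to\infty}\,(G_n+V)
\]
has measure $1$. Fix such an outcome.

\smallskip
\emph{Step 2: Baire.}
Let $x\in X$. For each $N$, the set
\[
O_N=\{y\in K:\ x-y\in G_n\text{ for some }n\ge N\}
\]
is open in $K$. It meets every $V\in\mathcal V$, by the definition of $X$, so it is dense in $K$. By Baire's theorem, $\bigcap_NO_N$ is dense in $K$, and in particular non-empty. Every $y\in\bigcap_NO_N$ satisfies $x-y\in E$. Therefore
\[
X\subset E+K .
\]

\smallskip
\emph{Step 3: volume.}
If closed sets $A_1,A_2,\dots$ cover $E$, then the sets $A_j+K$ cover $X$. By \eqref{small},
\[
1=|X|\le\sum_j|A_j+K|\le3\cdot2^s\sum_j(\diam A_j)^s .
\]
Taking closures does not change diameters, so $\cH^s(E)\ge2^{-s}/3$. \qed

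\subsection*{Proof of (a)}
This is the standard argument of \cite{Fa88,JJKLS}. Write $\alpha_i=\alpha_i(L_n)$. The set $L_nR$ lies in a rectangular box with sides $2\sqrt d\,\alpha_1,\dots,2\sqrt d\,\alpha_d$. This box is covered by at most $\prod_{i<m}(2\alpha_i/\alpha_m)$ cubes of side $2\sqrt d\,\alpha_m$. Thus $\xi_n+\Pi(L_nR)$ has a cover by sets of diameter at most $2d\alpha_m\le2d\,\Phi^s(L_n)^{1/s}$, and the $s$th powers of these diameters sum to at most $2^{m-1}(2d)^s\Phi^s(L_n)$.

For every $N$, the covers with $n\ge N$ together cover $E$. If $\sum_n\Phi^s(L_n)<\infty$, then both the largest diameter and the sum of $s$th powers tend to $0$ as $N\to\infty$. Hence $\cH^s(E)=0$. \qed

\subsection*{The dimension formula}
Part (a) and the trivial bound $\dimH E\le d$ give $\dimH E\le s_0$. The series diverges for every $s\in(0,s_0)$. Applying (b) to all rational $s$ in this interval gives $\dimH E\ge s_0$ almost surely. \qed

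\section{A by-product}

The proof of Theorem~\ref{main} is complete. Step 2 gave a dense set of points $y$, of which we used only one. Using more of them determines the Hausdorff measure. For generating sets with diameters tending to $0$, the following also follows from \cite{EB}.

\begin{corollary}
Suppose that $\sum_n\Phi^s(L_n)=\infty$. If $s=d$, then almost surely $E$ has full Lebesgue measure. If $s<d$, then almost surely $\cH^s(E)=\infty$.
\end{corollary}

\begin{proof}
If $s=d$, then $K=\{0\}$, so $X\subset E$. If $s<d$, then $K$ is infinite, and so is every dense subset of $K$. By Step 2, $E\cap(x-K)$ is then infinite for every $x\in X$.

Suppose that $|X|=1$ and $\cH^s(E)<\infty$. For each $l\ge1$, cover $E$ by closed sets $A_{l,j}$ of diameter at most $1/l$ with $\sum_j(\diam A_{l,j})^s\le\cH^s(E)+1$. The function $f_l(x)=\sum_j\mathbf 1_{A_{l,j}+K}(x)$ counts the sets $A_{l,j}$ that meet $x-K$. Hence $f_l\to\infty$ on $X$. But \eqref{small} gives $\int f_l\le3\cdot2^s(\cH^s(E)+1)$ for all $l$, which contradicts Fatou's lemma.
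\end{proof}

\end{document}
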